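\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\dvsor}{div}
\newcommand{\El}{\mathrm{Ell}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Ell}{\mathcal{E}\ell\ell}
\newcommand{\SEl}{\mathcal{SE}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
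\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fqbar}{{\overline{\mathbb F}_q}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bL}{\mathbf L}
\newcommand{\ta}{{}^{\tau}}
\newcommand{\tp}[1]{{}^{\tau^{#1}}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A cyclic algebra proof of the twisting theorem for Drinfeld--Stuhler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Drinfeld's modular varieties \cite{dr1} play the role of Shimura varieties for $\mathrm{GL}_d$ over a function field. Laumon, Rapoport and Stuhler \cite{lrs} constructed their counterparts for division algebras. Spie{\ss} \cite{sp} extended the construction to hereditary orders and discovered that the varieties attached to two different algebras can be Galois twists of one another. From this he deduced that uniformization at the pole is equivalent to Cherednik--Drinfeld uniformization. This note gives a short proof of his twisting theorem.

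Here is the statement. Let $X$ be a smooth, projective, geometrically connected curve over $\Fq$ with function field $F$, and let $\infty\neq\fp$ be closed points. Let $\cA$ and $\cB$ be locally principal hereditary $\cO_X$-orders in central simple $F$-algebras $A$ and $B$ of dimension $d^2$. Throughout, we assume that they have the same index $e_x$ at every closed point $x$, that $e_\infty=e_\fp=d$, and that
\begin{equation}\label{eq:inv}
\inv_xB-\inv_xA=
\begin{cases}
1/d&\text{if }x=\infty,\\
-1/d&\text{if }x=\fp,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For an effective divisor $I$, let $\El^\infty_{\cA,I}$ be the coarse moduli scheme of $\cA$-elliptic sheaves of degree $0$ with pole $\infty$ and level $I$. It is a scheme over a finite field $k_\infty$. Likewise $\El^\fp_{\cB,I}$ is a scheme over a finite field $k_\fp$, of degree $m$ over $\Fq$. The theorem says that
\begin{equation}\label{eq:main}
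\El^\fp_{\cB,I}\ \cong\ \bigl(\El^\infty_{\cA,I}\otimes_{k_\infty}\Fqbar\bigr)\big/\langle w\otimes\Frob_q^m\rangle
\end{equation}
for an explicit modular automorphism $w$. The degrees of $\infty$ and $\fp$ are arbitrary, both points may divide $I$, and the isomorphism holds over all of $X-I$, bad fibres included.

As in \cite{sp}, the isomorphism is the tensor product with an invertible $\cA$-$\cB$-bimodule $\cL$ carrying a Frobenius $t$. That idea is due to Spie{\ss}. He obtains $\cL$ from the local and global Morita theory of hereditary orders, a computation of the invariants of local Frobenius bimodules, and the Lang isogeny of the Jacobian. He then forms the moduli stack of all such bimodules, equips it with partial Frobenius maps, and proves that its coarse space is a torsor. Formula \eqref{eq:main} is read off from this torsor.

We replace these steps by three direct arguments.
\begin{enumerate}
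\item By \eqref{eq:inv}, the Brauer classes of $A$ and $B$ differ by an explicit cyclic algebra $\Delta$, generated by a constant field extension and an element $u$ with $u^n\in F$. The simple module of $A\otimes\Delta\otimes B^{\mathrm{op}}$ is the generic fibre of $\cL$, and $u$ is its Frobenius. The lattice $\cL$ is the sum of one orbit of an operator of finite order.
\item A level structure is an isomorphism with one fixed Frobenius module on $I$. With this description $\infty$, $\fp$ and the remaining points are handled together, by one application of Lang's theorem.
\item The twist is computed from a single bimodule: the required descent isomorphism is the iterate $t^m$.
\end{enumerate}
The outside results used are classical and are stated where they are needed. They are the description of hereditary orders in a local matrix algebra, the finiteness of the class number, the invariants of a cyclic algebra, the Brauer--Hasse--Noether theorem and Lang's theorem. The argument takes place on stacks and uses no result of \cite{sp}. The existence of the coarse schemes \cite[Theorem 4.11]{sp} is presupposed by the statement \eqref{eq:main} and plays no other part.

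The ingredients have precedents. Describing a Frobenius module over $F\otimes\Fqbar$ by a power of its Frobenius is the principle of Drinfeld's classification of $\varphi$-spaces \cite{dr2}, which Hamacher and Kim \cite{hk} extended to reductive groups. Summing the Frobenius translates of a lattice is a familiar device in the theory of slopes; see \cite{zink}. Passage to an inner form by twisting the Frobenius is also used by Hartl and Xu \cite{hx} for local shtukas and by Li-Huerta \cite{lh} in a global setting. We do not use the results of these papers.

Section 2 contains the one local lemma that we need, and Section 3 constructs the bimodule. Section 4 recalls the moduli problem and proves \eqref{eq:main}, which is \cite[Theorem 4.25]{sp}. Its last part derives the second formulation, \cite[Theorem 4.24]{sp}, whose statement involves the space of all bimodules.

\paragraph{Notation.}
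Products of schemes and extensions of constants are taken over $\Fq$ unless indicated otherwise. For a closed point $x$, a subscript $x$ denotes completion, $v_x$ is the normalized valuation and $k(x)$ is the residue field. For an $\Fq$-scheme $S$ we put $\cA_S=\cA\boxtimes\cO_S$. A left superscript $\tau$ denotes pull-back by $\id_X\times\Frob_S$, where $\Frob_S$ is the $q$-Frobenius. For a morphism $\lambda$ with source $S$ we put $\ta\lambda=\lambda\circ\Frob_S$. We write $\Frob_q$ for the Frobenius of $\Spec\Fqbar$, and $\sigma$ for the $q$-th power map on constants.

\section{Local theory of principal orders}

Let $K$ be a local field with ring of integers $\cO$ and prime element $\varpi$. A hereditary order $\cD$ in a central simple $K$-algebra is \emph{principal} if its radical has the form $\fP=\Pi\cD=\cD\Pi$. Its \emph{index} is the integer $e$ with $\fP^e=\varpi\cD$. We use two facts from \cite[\S39]{reiner}.
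\begin{itemize}
\item An order is hereditary if and only if its radical is invertible.
\item If $\cD\subset\End_K(U)$ is hereditary, the $\cD$-stable lattices in $U$ form a chain $\Lambda_i=\fP^i\Lambda_0$, $i\in\bZ$, and $\cD$ consists of the endomorphisms that preserve every $\Lambda_i$.
\end{itemize}
If $\cO'/\cO$ is finite and unramified, then $\fP\otimes_\cO\cO'$ is topologically nilpotent with semisimple quotient. It is therefore the radical of $\cD\otimes_\cO\cO'$, and this order is again principal of index $e$.

\begin{lemma}\label{lem:local}
Let $\cD,\cD'\subset\End_K(U)$ be principal orders of the same index $e$. There is a $g\in\mathrm{GL}(U)$ with $\cD g=g\cD'$. If $h$ is another such element, then $\cD h=\fP^jg$ for some $j\in\bZ$.
\end{lemma}

\begin{proof}
The element $\Pi$ maps each quotient $\Lambda_i/\Lambda_{i+1}$ isomorphically onto the next, and $\Lambda_e=\varpi\Lambda_0$. So all these quotients have dimension $(\dim U)/e$. The same holds for the chain $(\Lambda_i')$ of $\cD'$. Bases of $\Lambda_0$ and $\Lambda'_0$ adapted to the two chains give a $g$ with $g\Lambda_i'=\Lambda_i$ for all $i$, and then $g\cD'g^{-1}=\cD$.

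The element $hg^{-1}$ normalizes $\cD$. It permutes the $\Lambda_i$ and preserves inclusions, so it shifts the chain by some $j$. Hence $hg^{-1}\in\Pi^j\cD^*$.
\end{proof}

In particular, an element that normalizes a principal order generates a power of its radical. This holds in every central simple $K$-algebra, since it can be checked over an unramified splitting field.

\section{Global theory of Frobenius bimodules}

\subsection{Divisors and invertible bimodules}

Let $S$ be an $\Fq$-scheme. By a \emph{divisor} $C$ over $S$ we mean a family of locally constant functions $C_x:x\times S\to\frac1{e_x}\bZ$, almost all zero. Let $\fP_x\subset\cA$ be the sheaf of ideals defined by the radical of $\cA_x$. We write $\cA_S(C)$ for the fractional ideal that equals $\fP_x^{-e_xC_x}\boxtimes\cO_S$ near each point of $x\times S$ and equals $\cA_S$ off the support of $C$. For a right $\cA_S$-module $\cE$ we put $\cE(C)=\cE\otimes_\cA\cA_S(C)$. A homomorphism and its twists are denoted by the same letter.

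A morphism $x_0:S\to\Spec k(x)$ defines a divisor, the characteristic function of its graph. We put $x_i=\tp{i}x_0$. Any $\deg(x)$ consecutive divisors $x_i$ add up to $x$.

An $\cA_S$-$\cB_S$-bimodule $\cL$, central over $\cO_{X\times S}$, is \emph{invertible} if Zariski locally it has a section $v$ which is a basis on both sides. Equivalently, it is a Morita equivalence and is locally free of rank one on each side. The rule $vb=\iota(b)v$ defines a local isomorphism $\iota:\cB_S\to\cA_S$. Thus \emph{the equivalence $-\otimes_\cA\cL$ is locally just transport of structure along $\iota$}.

The ideal $\fP_x$ is the preimage of the kernel of the reduced trace form modulo $x$, as one sees on block triangular matrices. So $\iota$ respects these ideals, and $\cA_S(C)\otimes_\cA\cL=\cL\otimes_\cB\cB_S(C)$. We denote both sides by $\cL(C)$.

If $\cE$ is locally free of rank one over $\cA_S$, put $\deg_\cA\cE=(\deg\cE-\deg\cA)/d^2$, computed on the fibres over $S$. Then
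\begin{equation}\label{eq:deg}
\deg_\cA\cE\in\tfrac1d\bZ,\qquad
\deg_\cB(\cE\otimes_\cA\cL)=\deg_\cA\cE+\deg_\cB\cL .
\end{equation}
Indeed, over a field we may embed $\cE$ in the generic fibre of $\cA_S$, with local generators $a_y$. Left multiplication by $a_y$ has determinant $\Nrd(a_y)^d$ on the generic fibres of both $\cA_S$ and $\cL$. Hence $\deg\cE-\deg\cA$ and $\deg(\cE\otimes_\cA\cL)-\deg\cL$ both equal $-d\sum_y\deg(y)\,v_y(\Nrd a_y)$. The same formula shows that twisting by $C$ adds $\deg C$ to $\deg_\cA$.

\subsection{Frobenius modules}

\begin{definition}
A Frobenius module of type $R$, where $R$ is a divisor over $S$, is a pair $E=(\cE,t)$ of a right $\cA_S$-module and a homomorphism $t:\ta\cE\to\cE(R)$. An invertible Frobenius bimodule of type $R$ is a pair $L=(\cL,t)$ of an invertible bimodule and a bimodule isomorphism $t:\ta\cL\to\cL(R)$.
\end{definition}

Types add under tensor products, and the twist $E(C)$ has type $R+\ta C-C$. We write
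\[
t^r=t\circ\ta t\circ\dots\circ\tp{r-1}t:\ \tp{r}E\lra E(R+\ta R+\dots+\tp{r-1}R).
\]
This is a morphism of Frobenius modules, because $t\circ\ta(t^r)=t^{r+1}=t^r\circ\tp{r}t$. The formation of $t^r$ commutes with morphisms and with tensor products.

\subsection{Construction of a bimodule}

Put $F_n=F\otimes\mathbb F_{q^n}$, and define $A_n$, $\cA_n$ and so on in the same way. We use the following two facts; see \cite[\S\S30--32]{reiner} or \cite[Chapters XII, XIII]{weil}.
\begin{itemize}
\item For $f\in F^*$, the cyclic algebra $\Delta=\bigoplus_{i=0}^{n-1}F_nu^i$, with $uy=\sigma(y)u$ for $y\in F_n$ and $u^n=f$, is central simple over $F$. Its invariant at $x$ is $\deg(x)v_x(f)/n$.
\item (Brauer--Hasse--Noether.) A central simple $F$-algebra whose local invariants all vanish is a matrix algebra.
\end{itemize}

\begin{proposition}\label{prop:exist}
Let $\infty_0\in X(\Fqbar)$ lie over $\infty$. For a suitable $\fp_0\in X(\Fqbar)$ over $\fp$, there is an invertible Frobenius $\cA$-$\cB$-bimodule over $\Fqbar$ of type $R=\frac1d(\fp_1-\infty_1)$ and degree $0$.
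\end{proposition}

\begin{proof}
Start with any $\fp_0$. Choose $n$ divisible by $d\deg(x)$ for $x=\infty$, for $x=\fp$, and for every $x$ at which $A$ ramifies. Then $R$ is defined over $\mathbb F_{q^n}$, and $A_n$ and $B_n$ split at every place. The class number of $F$ is finite. So after replacing $n$ by a multiple we find $f\in F^*$ with
\[
\dvsor f=\frac nd\Bigl(\frac{\infty}{\deg\infty}-\frac{\fp}{\deg\fp}\Bigr)
=-(R+\ta R+\dots+\tp{n-1}R).
\]

\emph{The generic fibre.} The cyclic algebra $\Delta$ attached to $f$ has invariant $1/d$ at $\infty$, $-1/d$ at $\fp$, and $0$ elsewhere. By \eqref{eq:inv},
\[
A\otimes_F\Delta\otimes_FB^{\mathrm{op}}\cong\End_F(V),\qquad\dim_FV=nd^2 .
\]
Thus $V$ is an $A_n$-$B_n$-bimodule of dimension $d^2$ over $F_n$. The element $u$ acts on it as a $\sigma$-linear bijection that commutes with $A$ and $B$ and satisfies $u^n=f$.

\emph{The lattices.} Let $\cX$ be the set of invertible $\cA_n$-$\cB_n$-bimodules that are lattices in $V$. For dimension reasons $V$ is free of rank one over $A_n$. A basis gives a homomorphism $B_n\to A_n$, which is bijective because $B_n$ is simple. So we may identify $V=A_n=B_n$.

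The orders $\cA_n$ and $\cB_n$ then agree at almost all places $y$ of $F_n$. By Lemma \ref{lem:local} there are elements $g_y$, almost all equal to $1$, with $\cA_{n,y}\,g_y=g_y\,\cB_{n,y}$. Let $\cL_0$ be the lattice with these completions. It belongs to $\cX$, since an element of $V$ close to $g_y$ is a two-sided basis near $y$. The second part of the lemma shows that $\cX$ consists of the twists $\cL_0(C)$. As $\cL_0(C)+\cL_0(C')=\cL_0(\max(C,C'))$, the set $\cX$ is closed under sums.

\emph{The fixed lattice.} For $\cL\in\cX$, let $u\cL\in\cX$ be the image of $\ta\cL$ under the linearization $\ta V\to V$ of $u$. Put $T\cL=(u\cL)(-R)$. The operator $T$ preserves sums. Since $u(\cL(C))=(u\cL)(\ta C)$, we have
\[
T^n\cL=(f\cL)(\dvsor f)=\cL .
\]
Therefore
\[
\cL=\cL_0+T\cL_0+\dots+T^{n-1}\cL_0
\]
lies in $\cX$ and is fixed by $T$. This says that $u$ induces an isomorphism $t:\ta\cL\to\cL(R)$.

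\emph{The degree.} Twisting by $\frac1d\fp_1$ raises the degree by $\frac1d$, and its effect on the type is to replace $\fp_0$ by $\fp_1$. This operation is reversible. By \eqref{eq:deg} we reach degree $0$ in finitely many steps.
\end{proof}

\section{The moduli spaces and their twists}

\subsection{Elliptic sheaves with level structure}\label{sec:ell}

We restate the definitions of \cite[\S\S4.1, 4.2]{sp} in the language of Section 3. Fix an effective divisor $I$ on $X$. For $x\in\{\infty,\fp\}$, let $k_x$ be $k(x)$ if $x\notin|I|$, and the extension of $k(x)$ of degree $d$ if $x\in|I|$. Put $m=[k_\fp:\Fq]$. Morphisms $\lambda:S\to\Spec k_\infty$ and $\mu:S\to\Spec k_\fp$ determine divisors $\infty_i$ and $\fp_i$ over $S$.

Level structures at the poles depend on local data. If $\infty\in|I|$, one fixes an invertible Frobenius $(\cB_\infty\otimes k_\infty)$-$(\cA_\infty\otimes k_\infty)$-bimodule $M_\infty$ of type $\frac1d\infty_1$. If $\fp\in|I|$, one fixes an invertible Frobenius $(\cA_\fp\otimes k_\fp)$-$(\cB_\fp\otimes k_\fp)$-bimodule $N_\fp$ of type $\frac1d\fp_1$. Any choice is allowed in what follows.\footnote{Such bimodules exist by the first three steps of the proof of Proposition \ref{prop:exist}, applied over $F_x$ with $n=d\deg(x)$ and $v_x(f)=-1$, and with $A$ and $B$ interchanged when $x=\infty$. The ring $F_x\otimes k_x$ is then a product of fields, permuted transitively by $u$, so $V$ has dimension $d^2$ over each of them.}

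Let $(M,\phi_M)$ be the Frobenius $\cA$-module on $I\times\Spec k_\infty$ that is the reduction of $M_\infty$ at $\infty$, and is $\cA|_I\otimes k_\infty$ with its tautological Frobenius at the other points. Define the Frobenius $\cB$-module $(N,\phi_N)$ on $I\times\Spec k_\fp$ in the same way from $N_\fp$. Their pull-backs to $S$ are written $M_\lambda$ and $N_\mu$.

Let $H$ be the finite $\Fq$-algebra obtained from $\Gamma(I,\cA|_I)$ by replacing $\cA$ with $\cB$ in the factor at $\infty$. It acts on $M$ from the left and commutes with $\phi_M$. The endomorphism ring of the $\cA_S$-module underlying $M_\lambda$ is $H\otimes\Gamma(S,\cO_S)$.

\begin{definition}\label{def:ell}
An $\cA$-elliptic sheaf over $S$ with pole $\infty$ and level $I$ is a triple $\bE=(E,\lambda,\alpha)$ of the following kind.
\begin{itemize}
\item[(i)] $\lambda:S\to\Spec k_\infty$ is an $\Fq$-morphism.
\item[(ii)] $E=(\cE,t)$ is a Frobenius module of type $\frac1d\infty_1$, with $\cE$ locally free of rank one over $\cA_S$. The map $t$ is injective, and its cokernel is locally free of rank $d$ on the graph of a morphism $z:S\to X-I$.
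\item[(iii)] $\alpha:M_\lambda\to E|_{I\times S}$ is an isomorphism of Frobenius modules.
\end{itemize}
\end{definition}

The map $t$ of \cite{sp} is ours twisted by $-\frac1d\infty_1$, which does not affect the conditions in (ii). Let $\Ell^\infty_{\cA,I}$ be the stack of such triples with $\deg_\cA\cE=0$, and $\El^\infty_{\cA,I}$ its coarse moduli scheme. Define $\Ell^\fp_{\cB,I}$ and $\El^\fp_{\cB,I}$ likewise, using $\cB$, $\fp$, $\mu$ and $N$.

\subsection{Modular automorphisms}

Let $J$ be the restricted product of the normalizers of $\cB_\infty$ and of the $\cA_x$ for $x\ne\infty$. If the component $a_x$ of $a\in J$ generates the $j_x$-th power of the radical, put $C_a=-\sum_x(j_x/e_x)\,x$. Left multiplication by $a$ is an isomorphism of Frobenius modules $M\to M(C_a)$. The formulas
\[
\bE\,a=(E(C_a),\lambda,\alpha\circ a),\qquad
\bE\,\theta=(E(\tfrac1d\infty_1),\ta\lambda,\alpha\circ\phi_M)
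\]
define an action of $J\times\theta^\bZ$ on elliptic sheaves of all degrees. The degree-preserving subgroup acts through the group $\cW$ of \emph{modular automorphisms}. This is its quotient by $F^*$, by the unit ideles congruent to $1$ modulo $I$, and by the relation expressing $\theta^{[k_\infty:\Fq]}$ as an idele at $\infty$. It is finite because the class number is finite.

Only one element of $\cW$ occurs in \eqref{eq:main}. Put
\[
P=\tfrac1d(\infty_1+\dots+\infty_m),\qquad Q=\tfrac1d(\fp_1+\dots+\fp_m).
\]
Thus $Q=\frac1d\fp$ if $\fp\notin|I|$, and $Q=\fp$ if $\fp\in|I|$. In the second case the $m$-th iterate of the Frobenius of $N_\fp$ is a bimodule isomorphism $N_\fp\to N_\fp(\fp)$. It is therefore multiplication by an element of the centre $F_\fp\otimes k_\fp$. This element commutes with the Frobenius, so it is $\varpi_\fp^{-1}$ for a prime element $\varpi_\fp$ of $F_\fp$. In both cases, then,
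\begin{equation}\label{eq:c}
\phi_N^m=c^{-1}:\ N=\tp{m}N\lra N(Q),
\end{equation}
where the scalar $c=(c_x)_{x\in|I|}$ is $\varpi_\fp$ at $\fp$ and $1$ elsewhere.

Let $\pi\in J$ be the idele concentrated at $\fp$ whose component is $\varpi_\fp$ if $\fp\in|I|$, and a generator of the radical of $\cA_\fp$ if $\fp\notin|I|$. Put $w=\pi\theta^m$. Explicitly,
\begin{equation}\label{eq:w}
\bE\,w=\bigl(E(P-Q),\ \tp{m}\lambda,\ c\,\alpha\circ\phi_M^m\bigr).
\end{equation}
This is the automorphism $\theta^m\xi_\fp^{-1}$ of \cite{sp}, where $\xi_\fp$ is the twist by $+Q$ with the level structure multiplied by the scalar $\phi_N^m$. (Divisors of ideles are written there with the opposite sign. Ours is the sign for which $a:M\to M(C_a)$ is an isomorphism.)

\subsection{Bimodules with level structure}

\begin{definition}
Let $\SEl(S)$ be the groupoid of tuples $\bL=(L,\lambda,\mu,\beta)$, where $\lambda$ and $\mu$ are as in Section \ref{sec:ell}, $L$ is an invertible Frobenius $\cA_S$-$\cB_S$-bimodule of type $\frac1d(\fp_1-\infty_1)$ and degree $0$, and
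\[
\beta:N_\mu\lra M_\lambda\otimes_\cA L
\]
is an isomorphism of Frobenius modules.
\end{definition}

These are the bimodules of slope $\frac1d\infty-\frac1d\fp$, degree $0$ and level $I$ of \cite[\S4.4]{sp}. The components of $\beta$ at $\infty$, at $\fp$ and elsewhere are the three kinds of level structure defined there.

\begin{lemma}\label{lem:level}
Every $\lambda:\Spec\Fqbar\to\Spec k_\infty$ occurs in an object of $\SEl(\Fqbar)$.
\end{lemma}

\begin{proof}
Take $L=(\cL,t)$ and $\fp_0$ from Proposition \ref{prop:exist}, and let $\mu$ be any lift of $\fp_0$. The modules underlying $N_\mu$ and $M_\lambda\otimes_\cA L$ are both free of rank one over $\cB|_I\otimes\Fqbar$. Identify them. Their automorphism group is $G=(H\otimes\Fqbar)^*$, and their Frobenius maps are bijective. So $\phi_N=g\circ\psi$ for some $g\in G$, where $\psi=\phi_M\otimes t$.

Lang's theorem \cite{lang} states that $h\mapsto h^{-1}\sigma(h)$ is surjective on the $\Fqbar$-points of a smooth connected algebraic group over $\Fq$. It applies to $G$, which is open in an affine space. Write $g=h^{-1}\sigma(h)$. Then
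\[
h\circ\phi_N=\sigma(h)\circ\psi=\psi\circ\ta h,
\]
so we may take $\beta=h$.
\end{proof}

\subsection{The twisting theorem}

For $\bE$ and $\bL$ over $S$ with the same $\lambda$, put
\[
\bE\otimes\bL=\bigl(E\otimes_\cA L,\ \mu,\ (\alpha\otimes1)\circ\beta\bigr).
\]

\begin{lemma}\label{lem:tensor}
For $\bL\in\SEl(S)$, the functor $-\otimes\bL$ is an equivalence from the objects of $\Ell^\infty_{\cA,I}(S)$ over $\lambda$ to the objects of $\Ell^\fp_{\cB,I}(S)$ over $\mu$. It preserves $z$ and commutes with base change.
\end{lemma}

\begin{proof}
Tensoring with $L$ is an equivalence from Frobenius $\cA_S$-modules of type $\frac1d\infty_1$ to Frobenius $\cB_S$-modules of type $\frac1d\fp_1$. Its inverse is tensoring with $L^{-1}$. On underlying modules it is locally transport of structure, and the Frobenius of $L$ is bijective. So it preserves local freeness, and locally it changes neither the kernel nor the cokernel of the Frobenius as an $\cO_{X\times S}$-module. Hence it preserves condition (ii) of Definition \ref{def:ell}, with the same $z$, and so does its inverse.

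The degree is preserved by \eqref{eq:deg}. By full faithfulness, $\alpha\mapsto(\alpha\otimes1)\circ\beta$ is a bijection between level structures. All these constructions commute with base change.
\end{proof}

\begin{theorem}[Spie{\ss}]\label{thm:main}
Let $\bL=(L,\lambda,\mu,\beta)$ be any object of $\SEl(\Fqbar)$; one exists for every $\lambda$. Then
\[
\Phi=-\otimes\bL:\ \Ell^\infty_{\cA,I}\otimes_{k_\infty,\lambda}\Fqbar\lra\Ell^\fp_{\cB,I}\otimes_{k_\fp,\mu}\Fqbar
\]
is an isomorphism of stacks over $(X-I)\otimes\Fqbar$, and
\begin{equation}\label{eq:descent}
\Phi\circ(w\otimes\Frob_q^m)\cong(\id\otimes\Frob_q^m)\circ\Phi .
\end{equation}
It induces an isomorphism of $k_\fp$-schemes
\[
\bigl(\El^\infty_{\cA,I}\otimes_{k_\infty,\lambda}\Fqbar\bigr)\big/\langle w\otimes\Frob_q^m\rangle\ \cong\ \El^\fp_{\cB,I}.
\]
\end{theorem}

\begin{proof}
The existence of $\bL$ is Lemma \ref{lem:level}, and $\Phi$ is an isomorphism by Lemma \ref{lem:tensor}.

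An $S$-point of the source is a pair $(\bE,s)$, where $s:S\to\Spec\Fqbar$ and $\bE$ lies over $\lambda\circ s$. Its image is $(\bE\otimes s^*\bL,s)$. Write $\bL$ for $s^*\bL$. Replacing $s$ by $\Frob_q^m\circ s=s\circ\Frob_S^m$ replaces $\bL$ by $\tp{m}\bL$. So \eqref{eq:descent} asks for a natural isomorphism
\[
\bE w\otimes\tp{m}\bL\cong\bE\otimes\bL .
\]
Both sides lie over $\mu=\tp{m}\mu$. The $m$-th iterate of the Frobenius $t$ of $L$ is an isomorphism $t^m:\tp{m}L\to L(Q-P)$. It gives an isomorphism of Frobenius modules
\[
1\otimes t^m:\ E(P-Q)\otimes_\cA\tp{m}L\lra E\otimes_\cA L .
\]
By \eqref{eq:w}, this map carries the level structure of $\bE w\otimes\tp{m}\bL$ to
\[
c\,(\alpha\otimes1)\circ(\phi_M^m\otimes t^m)\circ\tp{m}\beta
=c\,(\alpha\otimes1)\circ\beta\circ\phi_N^m
=(\alpha\otimes1)\circ\beta .
\]
The first equality holds because $\beta$ commutes with Frobenius, and the second is \eqref{eq:c}. This proves \eqref{eq:descent}.

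Coarse moduli schemes are functorial and commute with extension of the ground field. So $\Phi$ and \eqref{eq:descent} pass to them. Finally, for any $k_\fp$-scheme $Y$, the quotient of $Y\otimes_{k_\fp}\Fqbar$ by $\id\otimes\Frob_q^m$ is $Y$.
\end{proof}

\subsection{The formulation without a base point}

The choice of $\bL$ can be removed from the statement by using all bimodules at once. For this we need only that $\cW$ permutes them transitively. The argument for that follows the one in \cite[Lemma 4.22]{sp}.

Let $J\times\theta^\bZ$ act on tuples $\bL$ of arbitrary degree by
\begin{align*}
a\,(L,\lambda,\mu,\beta)&=(L(C_a),\lambda,\mu,(a\otimes1)\circ\beta),\\
\theta\,(L,\ta\lambda,\mu,\beta)&=(L(\tfrac1d\infty_1),\lambda,\mu,(\phi_M\otimes1)\circ\beta),
\end{align*}
where $\infty_1$ is formed from $\lambda$. This induces an action of $\cW$ on isomorphism classes of objects of $\SEl$. The definitions give
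\begin{equation}\label{eq:balance}
\bE g\otimes\bL=\bE\otimes g\bL .
\end{equation}

We use Drinfeld's lemma (\cite[I.3, Th\'eor\`eme 2]{laf} or \cite[Proposition 2.16(c)]{var}): a vector bundle $\cV$ on $X\times S$ with an isomorphism $\ta\cV\cong\cV$ is, \'etale locally on $S$, the pull-back of a bundle on $X$ with its tautological Frobenius. A homomorphism between two such pull-backs that commutes with Frobenius also comes from $X$, locally on $S$. Indeed, it is a Frobenius-fixed element of $\Hom_X(\cV_0,\cV_0')\otimes\Gamma(S,\cO_S)$, where $\cV_0$ and $\cV_0'$ are the two bundles on $X$.

\begin{lemma}\label{lem:trans}
The \'etale sheaf $\SE$ of isomorphism classes of objects of $\SEl$ is a finite \'etale $k_\fp$-scheme, and $\SE/\cW=\Spec k_\fp$.
\end{lemma}

\begin{proof}
Let $\bL$ and $\bL'$ be objects over $S\neq\emptyset$ with the same $\mu$. We show that \'etale locally on $S$ they lie in one orbit. After applying a power of $\theta$, they have the same $\lambda$. Then $L'\otimes_\cB L^{-1}$ has type $0$, so it comes from an $\cA$-$\cA$-bimodule $\cG$ on $X$. We may regard $\cG$ as a lattice in $A$, because $A$ is the only $A\otimes_FA^{\mathrm{op}}$-module of dimension $d^2$.

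Being a two-sided basis is an open condition on the fibre of $\cG$ at $x$, and it can be satisfied over some extension of $k(x)$. So $\cG_x$ has a two-sided basis after a finite unramified extension, which we may take to split $A_x$. By Lemma \ref{lem:local}, $\cG_x$ is a power of the radical. Hence $\cG=\cA(C_a)$ for some $a\in J$, and after applying $a$ we may assume $L=L'$.

Now $\beta'\circ\beta^{-1}$ is a Frobenius-fixed unit of $H\otimes\Gamma(S,\cO_S)$. Locally it lies in $H^*$, and so it comes from a unit idele. The element of $J\times\theta^\bZ$ obtained in these three steps preserves degrees, because $\bL$ and $\bL'$ both have degree $0$.

The object $\bL$ of Lemma \ref{lem:level} is defined over a finite extension $k'$ of $k_\fp$. We have shown that $g\mapsto g\bL$ maps the constant sheaf $\cW$ onto $\SE\otimes_{k_\fp}k'$. If $g\bL\cong g'\bL$ over a non-empty $k'$-scheme, then the same holds over a finite extension of $k'$, by spreading out and specializing. So $\SE\otimes_{k_\fp}k'$ is the constant sheaf on a transitive $\cW$-set. Galois descent gives the lemma.
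\end{proof}

In particular $\SEl$ is a gerbe over $\SE$, and $\SE$ is its coarse moduli scheme.

\begin{theorem}[Spie{\ss}]
Let $g\in\cW$ act on pairs by $(\bE,\bL)\mapsto(\bE g^{-1},g\bL)$. The tensor product induces an isomorphism of $k_\fp$-schemes
\[
\bigl(\El^\infty_{\cA,I}\times_{k_\infty}\SE\bigr)\big/\cW\ \cong\ \El^\fp_{\cB,I}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tensor}, the map $(\bE,\bL)\mapsto(\bE\otimes\bL,\bL)$ is an isomorphism of stacks. On coarse schemes it gives
\[
\El^\infty_{\cA,I}\times_{k_\infty}\SE\ \cong\ \El^\fp_{\cB,I}\times_{k_\fp}\SE .
\]
By \eqref{eq:balance}, the given action on the left corresponds to the action on the factor $\SE$ on the right. Take quotients and apply Lemma \ref{lem:trans}.
\end{proof}

\end{document}
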